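\documentclass[a4paper,oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Constrained-degree percolation with constraint three\\ in dimension six and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In constrained-degree percolation on $\LL^d$, each bond makes one attempt to open, at an independent uniform time in $[0,1]$, and is refused if one of its ends already has $k$ open bonds. The critical time is conjectured to be smaller than one whenever $d\geq2$ and $k\geq3$. We prove this for all $d\geq6$, with the bound $2/(2d-1)$. We also prove it for $k\geq4$ in dimensions four and five. The conjecture is thereby reduced to four pairs $(d,k)$. The main tool is a harmonic function that evolves as a martingale while the cluster is explored.
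\end{abstract}
{\footnotesize Keywords: constrained-degree percolation; phase transition; exploration martingale\\
MSC numbers: 60K35, 82B43}

\section{Introduction and main results}

Let $\LL^d$ be the hypercubic lattice, with vertex set $\Z^d$, and let $\kappa=(k_v)_{v\in\Z^d}$ be integers with $k_v\leq 2d$. The bonds carry independent clocks $U_e$, uniform on $[0,1]$, with joint law $P$. Initially every bond is closed. At time $U_e$ the bond $e$ opens for good, unless one of its ends $v$ already belongs to $k_v$ open bonds. Let $\theta^{\LL^d,\kappa}(t)$ be the probability that the open cluster of the origin is infinite at time $t$, and let
\[t_c(\LL^d,\kappa)=\sup\{t\in[0,1];\ \theta^{\LL^d,\kappa}(t)=0\}.\]
We write $(k)$ for the constant sequence.

The model goes back to Teodoro \cite{Te}. De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro \cite{LSSST} proved that $\frac12<t_c(\LL^2,(3))<1$ and that constraint two never percolates, and they asked what happens in higher dimensions. Hartarsky and de Lima \cite{HL} showed that $t_c(\LL^d,(k))\leq 1.7/d$ for $10\leq k<2d$. They also obtained $t_c<1$ for $(d,k)=(3,5)$ and $(4,7)$, for $k\geq8$ when $d\in\{5,6\}$, and for $k=9$ in a few more dimensions. It is conjectured that
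\begin{equation}\label{conj}
t_c(\LL^d,(k))<1\quad\text{for all }d\geq2\text{ and }3\leq k\leq 2d.
\end{equation}
See \cite{AAL} for simulations, and Hartarsky and Silva \cite{HSi}, who prove sharpness of the transition and list the range $3\le k\le 9$ as open. The analogous question for the directed two-neighbour model, where the vertices make independent choices, was recently settled in \cite{LXZ}.

Our main result extends the phase transition for constraint three from the square lattice to every dimension $d\geq6$.

\begin{theorem}\label{three}
Let $d\geq6$ and $k_v\geq3$ for all $v$. Then
\[\frac1{2d-1}\leq t_c(\LL^d,\kappa)\leq\frac2{2d-1}.\]
\end{theorem}

The constraint three is optimal, by the result of \cite{LSSST} on constraint two. The upper bound also improves on $1.7/d$ where that bound was known. In two more dimensions we can treat every constraint above three.

\begin{theorem}\label{four}
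Let $d\in\{4,5\}$ and $k_v\geq4$ for all $v$. Then $t_c(\LL^d,\kappa)\leq0.95$.
\end{theorem}

The case $k=2d$ is Bernoulli percolation. Adding the cases $(2,3)$ from \cite{LSSST} and $(3,5)$ from \cite{HL}, we get the following.

\begin{corollary}
Conjecture \eqref{conj} holds except possibly when $(d,k)$ is $(3,3)$, $(3,4)$, $(4,3)$ or $(5,3)$.
\end{corollary}

We have not been able to decide these four cases.

Call a bond \emph{$k$-early at $v$} if its clock is among the $k$ smallest of the $2d$ clocks at $v$. If $k_v\geq k$ for all $v$, a bond $e$ that is $k$-early at both ends opens at time $U_e$. Both proofs use only such bonds, so no monotonicity in $\kappa$ is needed. This reduction appears for stable multi-matchings in \cite{DHH}.

To prove Theorem \ref{three} we explore part of the cluster while keeping the relevant clocks conditionally uniform, as in \cite{HL}. Instead of comparing the exploration with a planar model, we attach to it a function that is harmonic on the unexplored vertices and whose flux to infinity is a martingale. A weighted $\ell^2$ norm of this function decreases in mean and controls the quadratic variation of the flux. The construction was suggested by the exploration martingale of the Gaussian free field \cite{LW,DW} and by the loop-erasure bounds of \cite{HSS}. Theorem \ref{four} uses Kesten's second moment method for oriented paths, as presented in \cite{CD}. Apart from arithmetic, the only numerical inputs are the values of the classical one-dimensional integrals \eqref{GB} and \eqref{Sd}.

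Section 2 contains the proof of Theorem \ref{three}, and Section 3 that of Theorem \ref{four}. Throughout, $D=2d$ and $N=2d-1$.

\section{Constraint three in dimension at least six}

\subsection{Proof of Theorem \ref{three}}

\subsubsection{The lower bound: $1/N\leq t_c(\LL^d,\kappa)$}

A bond that is open at time $t$ has $U_e\leq t$. The mean number of open self-avoiding paths of length $n$ from the origin is thus at most $DN^{n-1}t^n$, which tends to zero if $t<1/N$.

\subsubsection{The upper bound: $t_c(\LL^d,\kappa)\leq2/N$}

Fix $t=2/N$ for the rest of Section 2.

\paragraph{The exploration.} We first define a random \emph{outcome} on a set of $N$ bonds. Give these bonds values $V_1,\dots,V_N$ uniform on $[0,1]$, and let $X$ be uniform on $[0,t]$, all independent.
\begin{itemize}
\item If $X$ is below the third smallest $V_j$, the outcome is a \emph{success}. Of the two bonds with the smallest values, those with $V_j<t$ are \emph{offered}.
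\item Otherwise it is a \emph{failure}, and the three bonds with the smallest values are \emph{spoilt}.
\end{itemize}
Offered and spoilt bonds are called \emph{marked}. The outcome records only the marked set and whether there was a success. Let $f$ be the probability of failure. Let $p$ and $q$ be the probabilities that a given bond is offered and spoilt, respectively. Put
\[\beta=p+q,\qquad s=\frac{\beta}{1-f-p}.\]

At each stage of the exploration a vertex is \emph{fresh}, \emph{waiting}, \emph{active} or \emph{dead}, and it is \emph{live} if it is not dead. Each waiting or active vertex has an \emph{entry bond}, which joins it to a dead vertex. At the start the origin is active, one of its neighbours is dead, the bond $e_0$ between them is the entry bond, and all other vertices are fresh.

In one step we choose an active vertex $y$, by a rule given below, and draw an independent outcome on its $N$ non-entry bonds. Then:
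\begin{itemize}
\item $y$ dies;
\item a fresh neighbour $z$ becomes waiting, with entry bond $\langle y,z\rangle$, if this bond is offered, and dies if it is spoilt;
\item a waiting neighbour $z$ dies if $\langle y,z\rangle$ is marked.
\end{itemize}
When no active vertex is left, all waiting vertices become active. If there are none, the exploration stops. All active vertices have the same parity, so the live neighbours of $y$ are fresh or waiting. We denote the set of these neighbours by $Z$.

\begin{lemma}\label{coupling}
If the exploration runs forever with positive probability, then $\theta^{\LL^d,\kappa}(t)>0$.
\end{lemma}

\paragraph{The potential.} Let $F$ be the set of fresh vertices and $K=\Z^d\setminus F$, a finite set. Let $H_z(w)$ be the probability that simple random walk from $w$ hits $z$ without first visiting $K\setminus\{z\}$, time zero included. Let $G_F$ be the Green function of the walk killed on $K$, so that $G_F(\cdot,z)=G_F(z,z)H_z$ for $z\in F$. We maintain a \emph{potential}
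\[u=\sum_{z\in K}u(z)H_z,\qquad u\geq0,\qquad u=0\text{ on dead vertices}.\]
Thus $u$ is harmonic on $F$ and vanishes at infinity. Initially $u=H_0$. \emph{The vertex $y$ is chosen to minimise $u$ among the active vertices}, with ties broken in a fixed way.

Consider one step. The symbols $F$, $K$, $H_z$ and $u$ refer to the state before it, $u'$ is the new potential, and $E$ averages over the outcome. Put $M=u(y)$. For $z\in Z$ let
\[v_z=\begin{cases}MG_F(z,z)/D,& z\text{ fresh},\\ 0,& z\text{ waiting},\end{cases}\qquad r_z=u(z)-v_z.\]
Decomposing the walk according to its last step gives $MH_y=M\one_{\{y\}}+\sum_{z\in Z}v_zH_z$. Every active neighbour $y'$ of a fresh $z\in Z$ has $u(y')\geq M$ and $H_{y'}(z)\geq G_F(z,z)/D$. Hence
\begin{equation}\label{order}
r_z\geq iv_z\quad\text{if $z$ is fresh and has $i$ active neighbours other than $y$.}
\end{equation}

After a failure, let $u'$ be zero on the vertices that have just died, equal to $u$ on the rest of $K$, harmonic elsewhere, and zero at infinity. To describe it, subtract from $u$ the term $MH_y$ and the terms $u(z)H_z$ of the waiting vertices that die, and call the result $u^\circ$. Then $u^\circ-u'$ vanishes on $K$. It is superharmonic at the fresh vertices that die and harmonic on the rest of $F$. So $u^\circ-u'=\sum_zR_zH_z$, the sum running over the fresh vertices that die, with $R_z\geq0$. Evaluating at $z$ gives $R_z\leq u^\circ(z)\leq r_z$. Set $R_z=0$ when $\langle y,z\rangle$ is not spoilt, and for fresh $z\in Z$ put
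\[\varphi_z=ER_z\in[0,qr_z],\qquad a_z=\frac{v_z+\varphi_z}{p}.\]

Let $O_z$ and $S_z$ be the indicators that $\langle y,z\rangle$ is offered and spoilt, respectively. Let
\[\chi_z=s\one_{\{\text{success}\}}-(1+s)O_z-S_z .\]
This variable equals $-1$ if the bond is marked, $s$ if it is unmarked in a success, and $0$ otherwise. Its mean is zero. After a success we define
\[u'=u-MH_y+\sum_{z\in Z\text{ fresh}}a_zO_zH_z+\sum_{z\in Z\text{ waiting}}\chi_zu(z)H_z.\]
This is a nonnegative combination of functions $H_z$. It vanishes on the dead vertices and is harmonic on the new fresh set, so it is a potential for the new state. For every outcome we now have
\begin{equation}\label{update}
u'=u-M\one_{\{y\}}+\sum_{z\in Z}\Delta_zH_z,\qquad
\Delta_z=\begin{cases}a_zO_z-R_z-v_z,& z\text{ fresh},\\ \chi_zr_z,& z\text{ waiting},\end{cases}
\end{equation}
and $E\Delta_z=0$. The main estimate is the following.

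\begin{lemma}\label{energy}
Let $d\geq6$. There are a constant $\epsilon_0>0$ and a finite nonnegative function $L$ of the history of the exploration whose values $L$ and $L'$ before and after any step satisfy
\[EL'\leq L-\epsilon_0\sum_{z\in Z}E\Delta_z^2.\]
\end{lemma}

Both lemmas are proved in the next subsection. For a function $\psi$ that is harmonic off a finite set, define its flux by
\[\Phi(\psi)=\sum_{w}\Big(\psi(w)-\frac1D\sum_{w'\sim w}\psi(w')\Big).\]
Then $\Phi(\one_{\{y\}})=0$. By reversibility, $\Phi(H_z)$ is the probability that the walk from $z$ avoids $K\cup\{z\}$ at all positive times. In particular $\Phi(H_z)\in[0,1]$.

Let $\Phi_n$ be the flux of the potential after $n$ steps, kept constant once the exploration stops. By \eqref{update}, $(\Phi_n)$ is a martingale, and the conditional variance of each increment is at most $N\sum_zE\Delta_z^2$. By Lemma \ref{energy} it is bounded in $L^2$. Its limit therefore has mean $\Phi_0$, which is positive by transience. If the exploration stops, then $u\equiv0$ and the limit is zero. So the exploration runs forever with positive probability, and Theorem \ref{three} follows from Lemma \ref{coupling}.\qed

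\subsection{Proof of Lemmas}

\subsubsection{Proof of Lemma \ref{coupling}}

Condition on $U_{e_0}<t$, an event of positive probability. On an enlarged probability space we maintain an auxiliary clock $\tilde U_e$ for each bond with a live end. Given the past outcomes, these clocks will be independent, with the following properties.
\begin{itemize}
\item[(a)] If $e$ is an entry bond, $\tilde U_e$ is uniform on $[0,t]$ and $U_e\leq\tilde U_e$.
\item[(b)] Otherwise $\tilde U_e$ is uniform on $[0,1]$ and $\tilde U_e\leq U_e$, with equality if both ends are live.
\end{itemize}
Initially $\tilde U=U$. To perform a step at $y$, use the auxiliary clock of its entry bond as $X$ and those of its other bonds as $V_1,\dots,V_N$. The outcome then has the required conditional law.

We must restore (a) and (b). Define $T$ to be the largest marked value after a failure, the maximum of $X$ and the marked values after a success with two offers, and $t$ otherwise. Given the outcome, $X$ and the marked values, the unmarked values are independent and uniform on $[T,1]$. Replace each unmarked value $V$ by $(V-T)/(1-T)\leq V$. The new values are independent and uniform on $[0,1]$, and independent of the outcome and of the marked values.

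Given an outcome with one offer, the offered value is uniform on $[0,t]$. Given an outcome with two offers, the two values have a density on $[0,t]^2$ proportional to
\[\int_0^t\big(1-\max\{x,v_1,v_2\}\big)^{N-2}\,dx.\]
This density is nonincreasing in each variable. By Harris' inequality the pair is stochastically smaller than a uniform point of $[0,t]^2$. Using independent extra randomness, we increase the pair to such a point. A marked bond either becomes an entry bond, in which case its old auxiliary clock was $U_e$, or is left with no live end. So (a), (b) and the independence are restored.

Suppose that the step at $y$ is a success. By (a) and (b), at most two bonds at $y$ have a true clock smaller than that of the entry bond. A bond offered to a fresh vertex has $U_e=\tilde U_e<t$, and at most one non-entry bond at $y$ has a smaller true clock. Hence the entry bond and the bonds offered to fresh vertices are $3$-early at $y$. It follows that the entry bond of every successful vertex other than the origin is $3$-early at both ends, and is open at time $t$. By induction, all successful vertices lie in the open cluster of the origin. If the exploration runs forever, there are infinitely many of them.\qed

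\subsubsection{Proof of Lemma \ref{energy}}

Let $G(w)$ be the Green function of simple random walk, and let $H(w)=G(w)/G(0)$ be the probability of hitting the origin from $w$. Write
\[G_0=G(0),\qquad B=\sum_wG(w)^2,\qquad \rho=1-\frac1{G_0},\qquad h=\sum_{w\neq0}H(w)^2=\frac{B}{G_0^2}-1,\]
\[g=1+\rho,\qquad \eta=N\rho-1,\qquad \Gamma=\frac{Nh+1-2G_0}{g^2},\qquad b=N-2\eta.\]
Here $B<\infty$ because $d\geq5$, and $H=\rho$ on the neighbours of the origin.

\begin{proposition}\label{walk}
At any step, and for every $z\in Z$:
\begin{itemize}
\item[(i)] if $z$ is fresh, then $1\leq G_F(z,z)\leq g$ and $\sum_{z'\in Z\setminus\{z\}}G_F(z,z')\leq\eta$;
\item[(ii)] if $z$ has $n$ fresh neighbours, then $\sum_{w\in F\setminus\{z\}}H_z(w)^2\leq nh/D$;
\item[(iii)] $\sum_{z'\in Z\setminus\{z\}}\sum_{w\in F}H_z(w)H_{z'}(w)\leq\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G^y$ be the Green function of the walk killed only at $y$. For $z\sim y$ and $w\neq y$,
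\begin{equation}\label{killed}
G^y(w,z)=G(w-z)-\rho G(w-y),\qquad \sum_{z'\sim y}G^y(w,z')=DH(w-y).
\end{equation}
In particular $G^y(z,z)=g$. Since $G_F\leq G^y$ and $D\rho-g=\eta$, we get (i). By \eqref{killed} and the symmetry between the neighbours of $y$,
\begin{equation}\label{sym}
\sum_{w\neq y}G^y(w,z)H(w-y)=h.
\end{equation}

For $w\in F\setminus\{z\}$ we have both $H_z(w)\leq H(w-z)$ and $H_z(w)\leq\frac1D\sum_{w'\sim z,\,w'\in F}G^z(w,w')$. Multiplying these bounds and applying \eqref{sym} around $z$ gives (ii).

For (iii) use $H_z\leq G^y(\cdot,z)/g$. Since $\sum_wG(w-z)G(w-y)=B-G_0$, we have
\[\sum_wG^y(w,z)^2=(1-\rho)^2B+2\rho G_0=h+2G_0-1.\]
By \eqref{killed} and \eqref{sym}, the sum in (iii) is at most $(Dh-h-2G_0+1)/g^2=\Gamma$.
\end{proof}

Let $p_2$ be the probability that two given bonds are both offered, and $q_2=2q/(N-1)$ the probability that both are spoilt. Put $m=3.6$ and
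\[\gamma=1+\beta(1+s),\qquad \alpha=s-(1+s)\frac{p_2}p,\qquad \varepsilon=q_2+sq,\qquad \delta=m\Big(\Gamma qg+\frac{\eta\beta}2\Big).\]
Note that $E\chi_z^2=\gamma-1$. Given $c,\zeta>0$ and $0\leq j\leq i\leq N$, define $x_i=1-i/N$ and
\[\ell_{i,j}=\big((1+c)x_i+\zeta\big)\gamma^j-cx_i-\zeta,\qquad W_i=\ell_{i,i}+cx_i,\qquad \lambda_i=m-\ell_{i,i}-\frac qpW_i.\]
Then $\ell_{i,j}\geq\ell_{i,0}=x_i\geq 0$ and $W_0=1+c$. The next proposition is verified in Section \ref{numbers}.

\begin{proposition}\label{constants}
For every $d\geq6$ there are $c,\zeta>0$ such that:
\begin{itemize}
\item[(C1)] $p^2/2\leq p_2\leq p^2$ and $c\geq mNh/D$;
\item[(C2)] $(\gamma-1)\zeta>m\Gamma\varepsilon+(m\Gamma\alpha)^2/b$;
\item[(C3)] $A:=(1+c)/p-m-c+m\eta$ satisfies $0<A<b$;
\item[(C4)] for $0\leq i\leq N$ we have $\lambda_i\geq\delta$, $\ p\lambda_i>m\Gamma\varepsilon$, and
\[\frac{W_i-W_0}p+\frac{ci}N\leq2i(\lambda_i-\delta).\]
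\end{itemize}
\end{proposition}

When a vertex becomes waiting, its \emph{index} is the number $i$ of its active neighbours other than the vertex being treated. The index never changes afterwards. A waiting vertex $z$ of index $i$ with $j$ active neighbours left has weight $\ell(z)=\ell_{i,j}$. An active vertex of index $i$ has weight $\ell(z)=\ell_{i,0}=x_i$. Thus no weight changes when the waiting vertices become active. Define
\[L=m\sum_{w\in F}u(w)^2+\sum_{z\text{ waiting or active}}\ell(z)u(z)^2,\]
which is finite since $B<\infty$.

Consider a step at $y$. To a fresh $z\in Z$ we assign the index that it would receive if it became waiting. A vertex of index $i$ has at least $i+1$ neighbours that are dead or active, so it has at most $Nx_i$ that are fresh or waiting. This has two consequences. First, by Proposition \ref{walk}(ii) and (C1),
\begin{equation}\label{diag}
m\sum_{w\in F}H_z(w)^2\leq m\one_{\{z\in F\}}+cx_i\quad\text{for $z\in Z$ of index $i$.}
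\end{equation}
Second, put $\bar v=gM/D$. Since $Ng/D=1+\eta/D$,
\begin{equation}\label{budget}
\ell(y)M^2\geq|Z|\frac{M^2}N=|Z|\frac{N\bar v^2}{(1+\eta/D)^2}\geq|Z|\,b\,\bar v^2.
\end{equation}
By Proposition \ref{walk}(i), we also have $M/D\leq v_z\leq\bar v\leq gv_z$ for fresh $z$.

\paragraph{Covariances.} For distinct $z,z'\in Z$ we have $E[\chi_{z'}\mid O_z=1]=\alpha$. This number lies in $[0,s]$, because $p_2/p\leq p\leq\beta\leq s/(1+s)$. Let primes denote the quantities attached to $z'$. If both vertices are fresh, then $p_2\leq p^2$ gives
\[E\Delta_z\Delta_{z'}\leq(v+\varphi)\varphi'+(v'+\varphi')\varphi+q_2rr'-\varphi\varphi'\leq q(vr'+v'r)+\varepsilon rr'.\]
If $z$ is fresh and $z'$ is waiting, then
\[E\Delta_z\Delta_{z'}\leq\big(\alpha(v+\varphi)+q_2r\big)r'\leq\alpha vr'+\varepsilon rr'.\]
If both are waiting, then $E\Delta_z\Delta_{z'}=\big(sq-(1+s)p\alpha+q_2\big)rr'\leq\varepsilon rr'$.

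Put $\alpha_z=q$ for fresh $z$ and $\alpha_z=\alpha$ for waiting $z$. Using $2rr'\leq r^2+r'^2$ and Proposition \ref{walk}(iii), we obtain
\begin{equation}\label{cross}
\sum_{z\neq z'}E[\Delta_z\Delta_{z'}]\sum_{w\in F}H_z(w)H_{z'}(w)\leq\Gamma\sum_{z\in Z}\big(2\alpha_z\bar vr_z+\varepsilon r_z^2\big).
\end{equation}

By \eqref{update}, $Eu'=u$ on $F$. Also $u'$ vanishes at the vertices that die. So \eqref{diag}--\eqref{cross} give
\begin{equation}\label{drift}
EL'-L\leq\sum_{z\in Z}\big(Q_z-b\bar v^2\big),
\end{equation}
where, for a waiting $z$ of index $i$ with $j$ active neighbours (including $y$),
\[Q_z=\big(\gamma\ell_{i,j-1}-\ell_{i,j}+cx_i(\gamma-1)\big)r_z^2+m\Gamma\big(2\alpha\bar vr_z+\varepsilon r_z^2\big),\]
and, for a fresh $z$ of index $i$,
\[Q_z=(m+cx_i)E\Delta_z^2-(m-\ell_{i,i})E\big[O_zu'(z)^2\big]+m\Gamma\big(2q\bar vr_z+\varepsilon r_z^2\big).\]
We claim that, for some $\epsilon_1=\epsilon_1(d)>0$,
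\begin{equation}\label{goal}
Q_z-b\bar v^2\leq-\epsilon_1(\bar v^2+r_z^2).
\end{equation}
Since $|\Delta_z|$ is at most a constant times $\bar v+r_z$, the lemma follows from \eqref{drift} and \eqref{goal}. We drop the subscript $z$ from $v,r,a,\varphi$.

\paragraph{Waiting vertices.} The weights satisfy $\ell_{i,j}-\gamma\ell_{i,j-1}=(\gamma-1)(cx_i+\zeta)$. Hence
\[Q_z-b\bar v^2=-\big((\gamma-1)\zeta-m\Gamma\varepsilon\big)r^2+2m\Gamma\alpha\bar vr-b\bar v^2.\]
This form is negative definite by (C2).

\paragraph{Fresh vertices.} Since $0\leq R_z\leq r$, we have $E\Delta_z^2\leq pa^2+\varphi r-v^2$. Condition on $O_z=1$ and let $z'\neq z$. If $z'$ is waiting, the conditional mean of $\Delta_{z'}$ is nonnegative. If $z'$ is fresh, it equals $a_{z'}p_2/p-v_{z'}$, which is at least $-v_{z'}/2$ by (C1). By Proposition \ref{walk}(i),
\[E[u'(z)\mid O_z=1]\geq a+r-\frac M{2D}\sum_{z'\in Z\setminus\{z\}}G_F(z,z')\geq a+r-\frac{\eta v}2.\]
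As $u'(z)^2\geq2(a+r)u'(z)-(a+r)^2$ and $p(a+r)\leq v+\beta r$, it follows that
\[E\big[O_zu'(z)^2\big]\geq p(a+r)^2-\eta v(v+\beta r).\]
Substituting $pa=v+\varphi$ gives the identity
\begin{multline*}
(m+cx_i)(pa^2+\varphi r-v^2)-(m-\ell_{i,i})p(a+r)^2\\
=\Big(\frac{W_i}p-m-cx_i\Big)v^2-(2v+\varphi+pr)\Big((m-\ell_{i,i})r-\frac{W_i\varphi}p\Big).
\end{multline*}
The last factor is at least $\lambda_ir\geq0$, and $0\leq m-\ell_{i,i}\leq m$ by (C4). Using $\bar v\le gv$, we arrive at
\[Q_z\leq\Big(A+\frac{W_i-W_0}p+\frac{ci}N\Big)v^2-2(\lambda_i-\delta)vr-(p\lambda_i-m\Gamma\varepsilon)r^2.\]
By \eqref{order} we have $r\geq iv$. So (C4) yields $Q_z\leq A\bar v^2-(p\lambda_i-m\Gamma\varepsilon)r^2$. Together with (C3) and (C4), this proves \eqref{goal}.\qed

\subsubsection{Proof of Proposition \ref{constants}}\label{numbers}

\paragraph{Random walk constants.} With $I_0$ the modified Bessel function,
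\begin{equation}\label{GB}
G_0=\int_0^\infty e^{-\sigma}I_0(\sigma/d)^d\,d\sigma,\qquad B=\int_0^\infty\sigma e^{-\sigma}I_0(\sigma/d)^d\,d\sigma.
\end{equation}
See \cite[Appendix B]{HS} for these integrals and their numerical evaluation. We use the following values.
\[\begin{array}{c|ccccc}
d&6&7&8&9&10\\\hline
G_0&1.1169\ldots&1.0939\ldots&1.0786\ldots&1.0677\ldots&1.0595\ldots\\
B\leq&1.5142&1.367&1.290&1.241&1.206
\end{array}\]

For larger $d$ we show that $D(G_0-1)$ and $D(B-1)$ are nonincreasing. It suffices that $d\,(I_0(\sigma/d)^d-1)$ be nonincreasing in the real variable $d\geq10$. With $\psi=\log I_0$ and $x=\sigma/d$, this amounts to
\begin{equation}\label{bessel}
1-e^{-d\psi(x)}\leq d\big(x\psi'(x)-\psi(x)\big).
\end{equation}
We have $I_0(x)=\prod_n(1+x^2/j_n^2)$, where $\sum j_n^{-2}=\frac14$ and $\sum j_n^{-4}=\frac1{32}$. With $\nu=x^2/4$, this gives $\psi\leq\nu$ and $x\psi'-\psi\geq\nu-\nu^2$. For $x\leq1$, \eqref{bessel} follows from $1-e^{-d\nu}\leq d\nu/(1+d\nu/2)\leq d\nu(1-\nu)$. The function $x\psi'-\psi$ is nondecreasing because $\psi$ is convex. So for $x\geq1$ the right side of \eqref{bessel} is at least $3d/16>1$.

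Since $G_0\geq1+1/D$, we have $Dh\leq D(B-1)-2$. Also $\rho\leq G_0-1$. Using these bounds for $d\geq10$, and the table directly for $d=7,8,9$, we get
\begin{equation}\label{seven}
Dh\leq2.12\quad\text{and}\quad D\rho\leq1.21\qquad\text{for all }d\geq7.
\end{equation}

\paragraph{Outcome constants.} Let $J=\#\{j;\ V_j<t\}$, a binomial variable with parameters $N$ and $2/N$. Given $J$, failure has probability $(J-2)_+/(J+1)$, and a success has $\min\{J,2\}$ offers. For $N=11$ this gives
\[f=0.10314\ldots,\qquad p=0.11862\ldots,\qquad q=0.02813\ldots,\qquad p_2=0.00941\ldots.\]

For general $N$ we use Hoeffding's comparison \cite{Ho}. Let $S$ be a sum of $n$ independent Bernoulli variables, and let $S'$ be binomial with $n$ trials and the same mean. Then $E\phi(S)\geq E\phi(S')$ for concave $\phi$, and $P(S\leq k)\geq P(S'\leq k)$ for integers $k\geq ES$. Adding trials with success probability zero and letting $n\to\infty$, we may also take $S'$ to be Poisson.

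Given $J$, the mean number of marks is $J$ for $J\leq2$ and $3-3/(J+1)$ for $J\geq2$, which is concave in $J$. So $N\beta$ lies between its Poisson limit $(3+e^{-2})/2$ and its value at $N=11$. Conditioning on $X$ gives
\[f\leq\frac12\int_0^2P(\mathrm{Poisson}(\sigma)\geq3)\,d\sigma=\frac{9e^{-2}-1}2.\]
Since $Nq=3f$, we obtain, for all $N\geq11$,
\begin{equation}\label{outcome}
f\leq0.11,\qquad 1.56\leq N\beta\leq1.62,\qquad Nq\leq0.33,\qquad Np\geq3-13e^{-2}>1.24.
\end{equation}
There are at most two offers, so $p_2\leq p/(N-1)\leq p^2$. Moreover $P(J=1)=2(1-2/N)^{N-1}\leq2e^{-2}$ and $Np\in[1.24,1.62]$, so
\[N(N-1)p_2=Np-P(J=1)\geq Np-0.28\geq(Np)^2/2.\]
This proves the first part of (C1). The bound $A>0$ is clear from $1/p>6$.

\paragraph{The case $d=6$.} Take $c=0.71$ and $\zeta=0.27$. The values above give
\[h\leq0.214,\quad g\leq1.105,\quad\eta\leq0.153,\quad\Gamma\leq0.92,\quad b\geq10.69,\]
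\[1.174\leq\gamma\leq1.175,\quad\alpha\leq0.095,\quad\varepsilon\leq0.011,\quad q/p\leq0.238,\quad\delta\leq0.15.\]
Condition (C1) holds since $mNh/D<0.707$. In (C2) the left side exceeds $0.0469$ and the right side is below $0.0458$. Also $A\leq10.66$, which gives (C3). Finally, (C4) is read from the following bounds.
\[\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&\geq8\\\hline
W_i\leq&1.71&1.88&2.04&2.19&2.32&2.43&2.49&2.49&2.41\\
\lambda_i\geq&2.19&1.91&1.65&1.40&1.17&0.97&0.84&0.77&0.61
\end{array}\]

\paragraph{The case $d\geq7$.} Now $N\geq13$. Take $c=7.64/(N+2)\leq0.51$ and $\zeta=0.29$. Condition (C1) follows from \eqref{seven} and $D^2\geq N(N+2)$. From \eqref{seven} and \eqref{outcome},
\[\eta\leq0.21,\quad b\geq0.967N,\quad\Gamma\leq1.12-\frac{4.12}D\leq0.064N,\quad s\leq\frac{2.12}N,\quad\alpha\leq s-\frac p2\leq\frac{1.5}N,\]
\[\varepsilon\leq\frac{1.42}{N^2},\quad\frac qp\leq0.267,\quad\delta\leq0.13,\quad1+\frac{1.56}N\leq\gamma\leq1+\frac{1.62}N+\frac{3.44}{N^2}\leq e^{1.8/N}.\]
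In (C2) the left side is at least $0.452/N$ and the right side is at most $0.451/N$. For (C3) it suffices that
\[\frac{7.64}{N+2}\Big(\frac N{1.24}-1\Big)<0.193N+2.42.\]
This holds at $N=13$, and for $N\geq13$ the derivative of the left side is below $0.09$.

For (C4), put $\xi=i/N$ and $\phi(\xi)=\big((1+c)(1-\xi)+\zeta\big)e^{1.8\xi}$, so that $W_i-W_0\leq\phi(\xi)-\phi(0)$. By calculus,
\[\phi'\leq(1+c)\exp\Big(\frac{1.8\zeta}{1+c}-0.2\Big),\qquad\phi\leq\frac{1+c}{1.8}\exp\Big(\frac{1.8\zeta}{1+c}+0.8\Big).\]
Since $\phi$ is affine in $c$, it is enough to evaluate these bounds at $c=0$ and $c=0.51$. We get $W_i-W_0\leq\tau:=\min\{1.75\xi,\,0.84\}$. Therefore
\[\lambda_i=m-(1+q/p)W_i+cx_i\geq2.19-0.51\xi-1.267\tau\geq0.61.\]
This gives the first two inequalities of (C4). The third, divided by $N$, follows from
\[\frac\tau{1.24}+0.04\xi\leq2\xi\,(2.06-0.51\xi-1.267\tau).\]
For $\xi\leq0.48$ use $\tau\leq1.75\xi$: the left side is at most $1.46\xi$ and the right side is at least $1.5\xi$. For $0.48\leq\xi\leq1$ use $\tau\leq0.84$: it suffices that $\xi(1.95-1.02\xi)\geq0.68$. This holds at both endpoints, and in between by concavity.\qed

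\section{Constraint four in dimensions four and five}

\begin{proof}[Proof of Theorem \ref{four}]
Apart from $D$ and $N$, the notation of Section 2 is no longer in force. Let $t=0.95$ and $\mu=3/N$. Let $T_v$ be the fifth smallest clock at $v$, so that a bond is $4$-early at $v$ exactly when its clock is below $T_v$. For a path $\gamma=(\gamma_0,\dots,\gamma_n)$ from the origin with steps in $\{e_1,\dots,e_d\}$, put
\[Y(\gamma)=\prod_{v\in\gamma}\frac{T_v}\mu\prod_{e=\langle u,v\rangle\in\gamma}\frac{\one\{U_e<t(T_u\wedge T_v)\}}{t(T_u\wedge T_v)}.\]
Let $Y_n$ be the average of $Y(\gamma)$ over the $d^n$ such paths. If $Y_n>0$, one of them is open at time $t$. By the Cauchy--Schwarz inequality, it suffices to show that $EY_n\geq1$ and $\sup_nEY_n^2<\infty$.

Let $S$ be one such path or the union of two, and let $j_v\leq4$ be the degree of $v$ in $S$. Let $T_v^S$ be the $(5-j_v)$-th smallest clock among the bonds at $v$ that are not in $S$. Its law is $\mathrm{Beta}(5-j_v,D-4)$. The bonds of $S$ at $v$ are all $4$-early if and only if their clocks are all below $T_v^S$, and in that case $T_v=T_v^S$. We can therefore integrate out the clocks of $S$.

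For $S=\gamma$ the variables $T_v^S$ are independent. They have mean $\mu$ at the inner vertices and a larger mean at the two ends. Hence $EY(\gamma)\geq1$. For $S=\gamma\cup\gamma'$ we get
\begin{equation}\label{pair}
E[Y(\gamma)Y(\gamma')]=E\Bigg[\prod_{v\text{ on one path}}\frac{T_v^S}\mu\prod_{v\text{ on both}}\Big(\frac{T_v^S}\mu\Big)^2\prod_{\langle u,v\rangle\text{ on both}}\frac{T_u^S\vee T_v^S}{t\,T_u^ST_v^S}\Bigg].
\end{equation}
Put $X_l=\gamma_l-\gamma'_l$ and $\mathcal R=\{e_i-e_j;\ i\neq j\}$. A \emph{contact} is a bond that is not in $S$ but has both ends in $S$. It joins $\gamma_l$ to $\gamma'_{l'}$, where $|l-l'|=1$ and $X_l,X_{l'}\in\mathcal R$. So a vertex has at most two contacts, and a vertex on both paths has none. Consequently \eqref{pair} factorises into one term for each maximal common segment of the two paths, and one term for all the other vertices. In what follows, the vertices at levels $0$ and $n$ change the bounds only by a constant factor. Indeed $T_v^S\leq1$, and the density of $\mathrm{Beta}(4,D-4)$ is at most a constant times that of $\mathrm{Beta}(3,D-4)$.

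\paragraph{Common segments.} Let $T,T'$ be independent with law $\mathrm{Beta}(3,D-4)$. Let $\mathcal M$ be the operator with kernel $x\vee x'$ on the $L^2$ space of this law. Bounding its norm by the Hilbert--Schmidt norm,
\[\|\mathcal M\|^2\leq E(T\vee T')^2=ET^2+\tfrac12E|T^2-T'^2|\leq ET^2+\sqrt{\Var(T^2)/2}.\]
Consider a common segment with $r\geq1$ bonds. At each end, $T_v^S$ has law $\mathrm{Beta}(2,D-4)$, with mean $2/(D-2)$, and one factor $T_v^S$ survives in \eqref{pair}. This factor turns the law into that of $T$. The segment thus contributes
\[\Big(\frac2{(D-2)\mu}\Big)^2\frac{\langle1,\mathcal M^r1\rangle}{(t\mu^2)^r}\leq a\Lambda^r,\qquad\text{where }a=\Big(\frac{2N}{3(D-2)}\Big)^2,\quad\Lambda=\frac{\|\mathcal M\|}{t\mu^2}.\]
An isolated common vertex ($r=0$) contributes $2/\big((D-3)(D-2)\mu^2\big)\leq a$.

\paragraph{The other vertices.} Let $f_v$ be the conditional mean of $T_v^S/\mu$ given the clocks of the contacts at $v$. The term to be bounded is $E\prod_vf_v$. Each contact appears in exactly two factors, so the generalised H\"older inequality \cite{Fi} gives $E\prod_vf_v\leq\prod_v\|f_v\|_2$. If $v$ has no contact, $f_v=1$. Otherwise, split the $D-2$ clocks that determine $T_v^S$ into pairs, one of which contains the contacts. The centred conditional means given the different pairs are orthogonal and have the same variance. Hence
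\[\|f_v\|_2^2\leq1+\frac2{D-2}\,\frac{\Var T}{\mu^2}=1+\frac{2(D-4)}{3D(D-2)}\leq\vartheta:=\frac{19}{18}.\]
Altogether, if the common segments have lengths $r_1,r_2,\dots$, then
\begin{equation}\label{pair2}
E[Y(\gamma)Y(\gamma')]\leq C\,\vartheta^{\#\{l\leq n;\ X_l\in\mathcal R\}}\prod_ia\Lambda^{r_i}.
\end{equation}

\paragraph{Averaging over the paths.} For two independent uniform paths, $(X_l)$ is a random walk. From $0$ it stays put with probability $1/d$, and otherwise moves to $\mathcal R$. It can enter $0$ only from $\mathcal R$, and does so in one step with probability $d^{-2}$. Let $\pi$ be the probability that, started in $\mathcal R$, it visits $\mathcal R$ at a positive time before hitting $0$. By symmetry $\pi$ does not depend on the starting point. The mean number of visits to $0$, starting from $0$, is
\begin{equation}\label{Sd}
\Big(1-\frac1d\Big)^{-1}\Big(1-\frac1{d^2(1-\pi)}\Big)^{-1}=\sum_{l\geq0}P(X_l=0)=\int_0^\infty xK_0(x)I_0(x/d)^d\,dx,
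\end{equation}
where $K_0$ is the modified Bessel function of the second kind. This is the Green function of the diamond lattice of dimension $d-1$; see \cite{Gu}. It equals $1.79\ldots<1.8$ for $d=4$ and $1.40\ldots<1.5$ for $d=5$. In both cases $\pi\leq0.76$, so $\vartheta\pi<1$.

For $d=4$ we have $a=49/81$, $ET^2=3/14$ and $ET^4=1/14$, so $\Lambda\leq3.28$. For $d=5$ we have $a=9/16$, $ET^2=2/15$ and $ET^4=1/33$, so $\Lambda\leq4.37$. In \eqref{pair2}, a common segment followed by an excursion that returns to $0$ has total weight
\[\Sigma=\frac{a(1-1/d)}{1-\Lambda/d}\cdot\frac{\vartheta d^{-2}}{1-\vartheta\pi}.\]
This is at most $0.85$ for $d=4$ and at most $0.77$ for $d=5$. The last segment and the last excursion, which may be unfinished at time $n$, have bounded total weight because $\Lambda<d$ and $\vartheta\pi<1$. By the Markov property, $EY_n^2\leq C'\sum_{j\geq0}\Sigma^j$ for all $n$, as required.
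\end{proof}

\end{document}
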